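\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Strip}{\mathbb{S}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Relative Positions of Standard Pairs}
\author{Claude}
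\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_1\subset H_1$ and $K_2\subset H_2$ be half-sided modular inclusions with $H_1\subset H_2$. We prove that $K_1\subset K_2$ if and only if $\Delta_{H_2}^{1/4}\Delta_{H_1}^{-1/4}$ decays exponentially, with rate at least one, between the spectral subspaces of the two translation generators. For $H_1=H_2$ this gives Koot's spectral characterization, without its non-degeneracy assumption. The criterion extends to bounded operators and to two-dimensional translations. It implies that the translations for which one standard pair, or one Borchers triple, is contained in another form a convex set. For $H_1=H_2$ we also recover the whole relative position from the spectral projections, with an optimal stability estimate, and we determine all non-negative increasing functions of the generators whose comparison characterizes the inclusion.
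\end{abstract}

\section{Introduction}
Half-sided modular inclusions allow one to reconstruct translations from modular data. By the theorems of Borchers, Wiesbrock and Araki--Zsid\'o \cite{Bor92,Wie93,AZ05}, such an inclusion $K\subset H$ of standard subspaces is of the form $K=U(1)H$ for a unique standard pair $(H,U)$, where $U(s)=e^{isP}$ and $P\geq0$. The structure of a single standard pair is well understood; see \cite{Lon08,LW11} and the recent treatments by Lax--Phillips theory in \cite{ANS26,Lon26}. Much less is known about how two of them can be situated.

The known results suppose that the two pairs share part of their data. If they share the group $U$, inclusions are described by the inner functions of Longo and Witten \cite{LW11}. If they share the subspace $H$, Borchers showed for von Neumann algebras that inclusion is equivalent to an inequality between the semigroups $e^{-tP_j}$ \cite{Bor97}. Koot \cite[Thm.~3.1]{Koo25} then proved that non-degenerate standard pairs $(H,U_1)$ and $(H,U_2)$ satisfy
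\begin{equation}\label{eq:koot}
U_1(1)H\subset U_2(1)H\quad\Leftrightarrow\quad E_1(0,1)\leq E_2(0,1),
\end{equation}
where $E_j$ is the spectral measure of $P_j$. He also showed that $P_2\leq P_1$ is not sufficient for the inclusion. The corresponding description by inner functions of the modular Hamiltonian appears in \cite[Sec.~4]{Koo25} and, for irreducible pairs, already in the work of Longo and Rehren \cite[Thm.~4.5]{LR12}.

In this article the two pairs need have neither the subspace nor the group in common, and they may be degenerate. A special case of our main result (Theorem~\ref{thm:main}) is the following. If $K_j\subset H_j$ are half-sided modular inclusions and $H_1\subset H_2$, then
\begin{equation}\label{eq:intro}
K_1\subset K_2\quad\Leftrightarrow\quad
\big\|E_2(b,\infty)\,\Delta_{H_2}^{1/4}\Delta_{H_1}^{-1/4}\,E_1[0,a]\big\|\leq e^{a-b}\quad\text{for all }0\leq a<b.
\end{equation}
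When $H_1=H_2$ the norm is invariant under scaling of $(a,b)$, so it has to vanish, and \eqref{eq:koot} follows. The general theorem shows that one known inclusion between translates of two standard pairs determines all others through spectral data. In particular
\[ \{(x,y)\mid U_1(x)H_1\subset U_2(y)H_2\} \]
is always convex, for translations in one or two dimensions and also for von Neumann algebras (Corollaries~\ref{cor:convex} and~\ref{cor:vna}). In one dimension, convexity is the only restriction on this set apart from closedness and monotonicity.

We also sharpen \eqref{eq:koot} in two ways in its original setting. First, one explicit function of $\Delta_H$ carries the spectral subspace of every standard pair $(H,U)$ isometrically onto $U(1)H$ (Theorem~\ref{thm:W}). This determines angles, intersections and relative commutants. It also shows that a near inclusion can be corrected to an exact one, with the optimal constant $1$ (Theorem~\ref{thm:stable}). Second, we find all non-decreasing $f\geq0$ for which $f(P_2)\leq f(P_1)$ characterizes the inclusion (Theorem~\ref{thm:test}). The criteria of Borchers and Koot, and the insufficiency of $P_2\leq P_1$, are three cases of this classification.

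Section~\ref{sec:prereq} collects the background. Section~\ref{sec:main} contains the main theorem and its consequences. Section~\ref{sec:common} treats relative positions in a common standard subspace, and Section~\ref{sec:test} treats operator inequalities.

\section{Standard subspaces and their translations}\label{sec:prereq}
Inner products are linear in the second argument, and operators are complex linear unless stated otherwise. We write $\Strip_\alpha=\{z\in\C\mid 0<\im z<\alpha\}$, and $E(a,b]$ for the value of a spectral measure $E$ on the interval $(a,b]$. A reference for this section is \cite{Lon08}.

\subsection{Standard subspaces}
A closed real subspace $H$ of a complex Hilbert space $\Hil$ is \textbf{standard} if $H\cap iH=\{0\}$ and $H+iH$ is dense. It is the fixed space of its Tomita operator $S=J\Delta^{1/2}$. One has $J\Delta J=\Delta^{-1}$, $\Delta^{it}H=H$ and $JH=H'$, where $H'$ is the complement of $H$ with respect to $\im\langle\cdot,\cdot\rangle$. The modular objects of $H_j$ are denoted $\Delta_j$ and $J_j$.

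The following criterion is known; see \cite[Thm.~2.12]{AZ05} and \cite[Lem.~A.1]{BT15}. We include the short proof.

\begin{lemma}\label{lem:strip}
Let $H_j\subset\Hil_j$ be standard, let $T:\Hil_1\to\Hil_2$ be bounded, and put $T(t):=\Delta_2^{-it}T\Delta_1^{it}$. Then $TH_1\subset H_2$ if and only if $T(\cdot)$ has a bounded, weakly continuous extension to $\overline{\Strip_{1/2}}$, analytic in $\Strip_{1/2}$, with $T(\frac i2)=J_2TJ_1$. In that case, for $t\in\R$,
\[ \|T(z)\|\leq\|T\|,\qquad T(z+t)=\Delta_2^{-it}T(z)\Delta_1^{it},\qquad T(t+\tfrac i2)=J_2T(t)J_1. \]
\end{lemma}
\begin{proof}
The inclusion is equivalent to $TS_1\subset S_2T$, that is, to $J_2TJ_1\Delta_1^{1/2}\subset\Delta_2^{1/2}T$. Let $\psi_j$ have compact spectral support for $\ln\Delta_j$, and consider the entire function $g(z)=\langle\Delta_2^{i\bar z}\psi_2,T\Delta_1^{iz}\psi_1\rangle$. Such vectors form a core for $\Delta_j^{1/2}$. So the inclusion holds if and only if $g(\frac i2)=\langle\psi_2,J_2TJ_1\psi_1\rangle$ for all of them.

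If the extension exists, then $g(z)=\langle\psi_2,T(z)\psi_1\rangle$, and this identity holds. Conversely, apply the identity to $\Delta_j^{it}\psi_j$. Then $|g|\leq\|T\|\|\psi_1\|\|\psi_2\|$ on both edges of the strip, and hence inside by the three lines theorem. These bounded forms define $T(z)$. Its stated properties follow from those of $g$ by density.
\end{proof}

If $TH_1\subset H_2$, we write
\[ \widehat T:=T(\tfrac i4) \]
for the bounded extension of $\Delta_2^{1/4}T\Delta_1^{-1/4}$.

\subsection{Half-sided modular inclusions and standard pairs}
A \textbf{standard pair} $(H,U)$ consists of a standard subspace and a group $U(s)=e^{isP}$ with $P\geq0$ and $U(s)H\subset H$ for $s\geq0$. It is \textbf{non-degenerate} if $\ker P=\{0\}$. An inclusion $K\subset H$ of standard subspaces is \textbf{half-sided modular} if $\Delta_H^{-it}K\subset K$ for $t\geq0$. We use the following three facts.

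\begin{theorem}[\cite{Bor92,Flo98,Wie93,AZ05,Lon08}, see also {\cite[Sec.~2]{Koo25}}]\label{thm:facts}
\leavevmode
\begin{enumerate}[a)]
\item Every standard pair satisfies $\Delta^{it}P\Delta^{-it}=e^{-2\pi t}P$ and $JPJ=P$.
\item For fixed $H$, the map $U\mapsto U(1)H$ is a bijection from standard pairs onto half-sided modular inclusions in $H$.
\item Every non-degenerate standard pair is unitarily equivalent to a direct sum of copies of the standard pair $(H_0,U_0)$ on $L^2(\R_+,dp)$ given by
\[ (P_0\psi)(p)=p\,\psi(p),\qquad(\Delta_0^{it}\psi)(p)=e^{-\pi t}\psi(e^{-2\pi t}p),\qquad J_0\psi=\overline\psi. \]
\end{enumerate}
\end{theorem}

By a), the spectral measure of $P$ commutes with $J$ and satisfies
\begin{equation}\label{eq:scale}
\Delta^{it}E(B)\Delta^{-it}=E(e^{2\pi t}B).
\end{equation}
In particular $\ker P$ reduces the pair, and by c) the operator $P$ has no non-zero eigenvalues.

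A \textbf{two-dimensional standard pair} consists of a standard subspace $H$ and a representation $U(x)=e^{i(x_+P_++x_-P_-)}$ of $\R^2$ with $P_\pm\geq0$, such that $U(x)H\subset H$ for $x$ in $\Wcal:=\{x_+\geq0\geq x_-\}$. In one dimension we put $\Wcal:=[0,\infty)$.

\subsection{Covariant pairs}
We will move along arbitrary lines in the space of translations, and along these the generator need not be positive. We therefore keep only the commutation relations.

\begin{definition}
A \textbf{covariant pair} $(H,U)$ consists of a standard subspace $H$ and a group $U(s)=e^{is(P^++P^-)}$, given by strongly commuting self-adjoint operators $P^\pm$ with
\[ \Delta^{it}P^\pm\Delta^{-it}=e^{\mp2\pi t}P^\pm,\qquad JP^\pm J=P^\pm. \]
We denote by $P$ the closure of $P^+-P^-$ and by $E$ its spectral measure, and we write $H(s):=U(s)H$. The pair is \textbf{chiral} if $P^-=0$.
\end{definition}

For a chiral pair, $P$ is the generator of $U$ and \eqref{eq:scale} holds. If $(H,U)$ is a standard pair and $c\in\R$, then $s\mapsto U(cs)$ gives a chiral covariant pair.

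If $(H,U)$ is a two-dimensional standard pair and $x\in\R^2$, then $s\mapsto U(sx)$ gives a covariant pair with $P^\pm=x_\pm P_\pm$. This follows from Theorem~\ref{thm:facts}~a), applied to $(H,e^{isP_+})$ and to $(H',e^{isP_-})$. For the spatial direction $x=(1,-1)$, the operator $P$ is the Hamiltonian, up to normalization.

\section{Spectral characterization of inclusions of covariant pairs}\label{sec:main}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $(H_1,U_1)$ and $(H_2,U_2)$ be covariant pairs in $\Hil_1$ and $\Hil_2$, and let $T:\Hil_1\to\Hil_2$ be a bounded operator with $TH_1\subset H_2$. For $r>0$ put
\[ \rho(r):=\sup_{a\in\R}\big\|E_2(a+r,\infty)\,\widehat T\,E_1(-\infty,a]\big\|. \]
For each $s>0$ the following are equivalent:
\begin{enumerate}[a)]
\item $TH_1(s)\subset H_2(s)$;
\item $\rho(r)\leq\|T\|e^{-sr}$ for all $r>0$;
\item $\limsup_{r\to\infty}r^{-1}\ln\rho(r)\leq-s$;
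\item $TH_1(s')\subset H_2(s')$ for all $s'\in[0,s]$.
\end{enumerate}
If both pairs are chiral, then these conditions hold for all $s>0$ if and only if
\begin{equation}\label{eq:tri}
E_2(a,\infty)\,T\,E_1(-\infty,a]=0\quad\text{for all }a\in\R.
\end{equation}
\end{theorem}

\begin{remark}
Taking $T=1$ and $s=1$ gives \eqref{eq:intro}. For $T=1$, condition \eqref{eq:tri} says that $P_2$ lies below $P_1$ in Olson's spectral order \cite{Ols71}. If also $H_1=H_2$ and $U_2$ is trivial, it reads $P_1\geq0$, and we recover the known converse of Borchers' theorem (see \cite{BGL02}).

The proof in \cite{Koo25} continues $U_2(-s)U_1(s)$ analytically in $s$. There this is possible because the common modular group moves the parameter $s$. For two different modular groups we continue in the modular parameter instead, as in \cite{Flo98}, and cut the strip along its middle line. The decomposition into spectral intervals at the end of our proof is adapted from \cite[Prop.~3.6]{Koo25}.
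\end{remark}

Let $\Dcal_j$ be the dense space of vectors with compact joint spectral support for $P_j^+$ and $P_j^-$. It is invariant under $\Delta_j^{it}$, under $J_j$, and under all locally bounded functions of $P_j^\pm$. For $s\in\R$ define
\[ N(s):=\sup\big\{|\langle e^{sP_2}\psi_2,\widehat Te^{-sP_1}\psi_1\rangle|\ \big|\ \psi_j\in\Dcal_j,\ \|\psi_j\|\leq1\big\}\in[0,\infty]. \]
Both directions of the theorem rest on the following dichotomy.

\begin{lemma}\label{lem:N}
In the situation of Theorem~\ref{thm:main}, we have $N(s)\leq\|T\|$ if $TH_1(s)\subset H_2(s)$, and $N(s)=\infty$ otherwise.
\end{lemma}
\begin{proof}
Put $T_s:=U_2(-s)TU_1(s)$, so that the inclusion reads $T_sH_1\subset H_2$. On $\Dcal_j$ define
\[ V_j(z):=\exp\big(is(e^{2\pi z}P_j^++e^{-2\pi z}P_j^-)\big),\qquad z\in\C. \]
For real $t$ the commutation relations give
\begin{gather*}
V_j(t)=\Delta_j^{-it}U_j(s)\Delta_j^{it},\qquad V_j(t\pm\tfrac i2)=J_jV_j(t)J_j,\\
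V_j(t\pm\tfrac i4)=\Delta_j^{-it}e^{\mp sP_j}\Delta_j^{it}.
\end{gather*}
For $\psi_j\in\Dcal_j$ consider
\[ g(z):=\langle V_2(\bar z)\psi_2,T(z)V_1(z)\psi_1\rangle, \]
with $T(z)$ from Lemma~\ref{lem:strip}. This function is continuous on $\overline{\Strip_{1/2}}$ and analytic inside. For a constant $C$ depending on $\psi_1$ and $\psi_2$ it satisfies
\begin{equation}\label{eq:growth}
|g(z)|\leq C\exp\big(Ce^{2\pi|\re z|}\big).
\end{equation}
On the edges and on the middle line we have
\begin{align}
g(t)&=\langle\psi_2,T_s(t)\psi_1\rangle,\qquad g(t+\tfrac i2)=\langle\psi_2,J_2T_s(t)J_1\psi_1\rangle,\label{eq:edges}\\
g(t+\tfrac i4)&=\langle e^{sP_2}\Delta_2^{it}\psi_2,\widehat Te^{-sP_1}\Delta_1^{it}\psi_1\rangle.\label{eq:middle}
\end{align}

Suppose first that $T_sH_1\subset H_2$. Then Lemma~\ref{lem:strip} applies to $T_s$. The functions $g(z)$ and $\langle\psi_2,T_s(z)\psi_1\rangle$ agree on $\R$, hence on the whole strip. Evaluating at $z=\frac i4$ gives $N(s)\leq\|T_s\|=\|T\|$.

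Now suppose that $N(s)<\infty$, and let $M=\max\{N(s),\|T\|\}$. By \eqref{eq:edges} and \eqref{eq:middle}, $|g|\leq M\|\psi_1\|\|\psi_2\|$ on the three lines $\im z=0,\frac14,\frac12$. On a strip of width $\frac14$, the Phragm\'en--Lindel\"of principle allows growth $\exp(Ce^{\kappa|\re z|})$ for any $\kappa<4\pi$. By \eqref{eq:growth} it applies to each half of $\Strip_{1/2}$, so the same bound holds throughout.

The forms $g(z)$ therefore define uniformly bounded operators. By density these depend weakly continuously on $z$, and analytically in the interior. By \eqref{eq:edges} they extend $T_s(t)$ and take the value $J_2T_sJ_1$ at $\frac i2$. Lemma~\ref{lem:strip} gives $T_sH_1\subset H_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume a). For $\psi_1\in E_1(-\infty,a]\Dcal_1$ and $\psi_2\in E_2(a+r,\infty)\Dcal_2$, Lemma~\ref{lem:N} gives
\[ |\langle\psi_2,\widehat T\psi_1\rangle|\leq N(s)\|e^{-sP_2}\psi_2\|\|e^{sP_1}\psi_1\|\leq\|T\|e^{-sr}\|\psi_1\|\|\psi_2\|. \]
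This proves b). The implications b)~$\Rightarrow$~c) and d)~$\Rightarrow$~a) are immediate.

Assume c), and fix $0<s'<s''<s$. Put $F_{j,k}:=E_j(k,k+1]$. Since $\|\widehat T\|\leq\|T\|$, and $\|F_{2,k+n}\widehat TF_{1,k}\|\leq\rho(n-1)$ for $n\geq2$, there is a constant $C$ with
\[ \|F_{2,k+n}\widehat TF_{1,k}\|\leq C\min\{1,e^{-s''n}\}\qquad(k,n\in\Z). \]
For $\psi_j\in\Dcal_j$ it follows that
\[ |\langle e^{s'P_2}\psi_2,\widehat Te^{-s'P_1}\psi_1\rangle|
\leq C\sum_{n\in\Z}e^{s'(n+1)}\min\{1,e^{-s''n}\}\sum_{k\in\Z}\|F_{2,k+n}\psi_2\|\|F_{1,k}\psi_1\|. \]
The inner sum is at most $\|\psi_1\|\|\psi_2\|$, and the remaining series converges. Thus $N(s')<\infty$, and Lemma~\ref{lem:N} gives the inclusion for every $s'\in(0,s)$. It persists at $s'=s$ because the groups are strongly continuous and $H_2$ is closed. This proves d).

Finally, let both pairs be chiral. Condition b) holds for all $s$ exactly when $\rho=0$, that is, when $\widehat T$ satisfies \eqref{eq:tri}. Suppose that $T(z_0)$ satisfies \eqref{eq:tri} for some $z_0\in\overline{\Strip_{1/2}}$. By \eqref{eq:scale}, so does $T(z_0+t)=\Delta_2^{-it}T(z_0)\Delta_1^{it}$ for every real $t$. For each $a$, the function $z\mapsto E_2(a,\infty)T(z)E_1(-\infty,a]$ then vanishes on a horizontal line, and hence identically. Taking $z_0=0$ and $z_0=\frac i4$ shows that $T$ satisfies \eqref{eq:tri} if and only if $\widehat T$ does.
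\end{proof}

Koot's theorem is the scale invariant case.

\begin{corollary}\label{cor:koot}
Let $(H,U_1)$ and $(H,U_2)$ be standard pairs, possibly degenerate. Then $U_1(1)H\subset U_2(1)H$ if and only if $E_1[0,1]\leq E_2[0,1]$.
\end{corollary}
\begin{proof}
Take $T=1$, so that $\widehat T=1$. By \eqref{eq:scale} the function $\rho$ is constant, so b) holds for $s=1$ if and only if $\rho=0$. This means that $E_1[0,a]\leq E_2[0,a]$ for all $a\geq0$. By \eqref{eq:scale} and right continuity at $a=0$, it suffices to have this for $a=1$.
\end{proof}

In particular, $U_0(a)H_0\subset U_0(b)H_0$ holds exactly when $a\geq b$. The next example shows that for $H_1\neq H_2$ the exponential bound cannot be replaced by an inclusion of spectral subspaces.

\begin{example}
Let $c>0$ and $\mu>1$, and take $T=1$ and
\[ H_1=U_0(c)H_0,\quad U_1=U_0,\qquad H_2=H_0,\quad U_2(s)=U_0(\mu s). \]
Then $\widehat T=e^{-cP_0}U_0(-c)$, so $\rho(r)=e^{-cr/(\mu-1)}$. The inclusion $H_1(s)\subset H_2(s)$ holds precisely for $s\leq c/(\mu-1)$. At the endpoint, b) is an equality for every $r$.
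\end{example}

For standard pairs of dimension one or two and an arbitrary bounded operator $T:\Hil_1\to\Hil_2$, define the \textbf{inclusion region}
\[ C(T):=\{(x,y)\mid TU_1(x)H_1\subset U_2(y)H_2\}. \]

\begin{corollary}\label{cor:convex}
The set $C(T)$ is closed and convex. For one-dimensional pairs the following hold as well.
\begin{enumerate}[a)]
\item If $C(T)\neq\emptyset$, then $C(T)+(c_1,c_2)\subset C(T)$ if and only if, for every $a\in\R$, the operator $T$ maps the spectral subspace of $c_1P_1$ for $(-\infty,a]$ into that of $c_2P_2$.
\item If $(s,s)\in C(T)$ for a set of $s$ that is unbounded above and below, then $TU_1(s)=U_2(s)T$ for all $s\in\R$.
\item The regions $C(1)$ that occur are exactly the closed convex sets $C\subset\R^2$ with $C+[0,\infty)\times(-\infty,0]\subset C$.
\end{enumerate}
\end{corollary}
\begin{proof}
Closedness follows from strong continuity. Let $(x,y)$ and $(x+v,y+w)$ lie in $C(T)$. Apply Theorem~\ref{thm:main} to the operator $U_2(-y)TU_1(x)$ and to the covariant pairs given by $s\mapsto U_1(sv)$ and $s\mapsto U_2(sw)$. The implication a)~$\Rightarrow$~d) shows that the segment between the two points lies in $C(T)$.

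Part a) follows in the same way from the last assertion of the theorem, because $U_j$ commutes with the spectral projections of $P_j$.

For b), convexity shows that $C(T)$ contains the diagonal. By a) for $\pm(1,1)$, the operator $T$ maps $E_1(B)\Hil_1$ into $E_2(B)\Hil_2$ for all closed half-lines $B$. Taking increasing unions, the same holds for open half-lines. Thus $TE_1(-\infty,a]=E_2(-\infty,a]T$ for all $a$.

The conditions in c) are necessary by what we have shown and by the definition of a standard pair. Conversely, such a set is a countable intersection of sets $\{c_1x-c_2y\geq d\}$ with $c_1,c_2\geq0$. Each of these is the region of $(H_0,U_0(c_1\,\cdot))$ and $(U_0(d)H_0,U_0(c_2\,\cdot))$. The region of a direct sum is the intersection of the regions of the summands.
\end{proof}

Part b) shows that an operator preserving all translates of $H$ automatically commutes with the translations, a property which is assumed in \cite{LW11}. The convexity has a classical analogue in the convexity of coincidence regions for the Jost--Lehmann--Dyson representation \cite{BMS61}.

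A \textbf{Borchers triple} $(\Acal,U,\Omega)$ consists of a von Neumann algebra $\Acal$, a cyclic and separating vector $\Omega$, and a positive energy representation $U$ of $\R$ or $\R^2$ fixing $\Omega$. One requires that $\Acal(x):=U(x)\Acal U(-x)$ lie in $\Acal$ for $x\in\Wcal$. Then $H=\overline{\Acal_{sa}\Omega}$ and $U$ form a standard pair.

\begin{corollary}\label{cor:vna}
Let $(\Acal_j,U_j,\Omega)$, $j=1,2$, be Borchers triples with the same vector $\Omega$. The set $\{(x,y)\mid\Acal_1(x)\subset\Acal_2(y)\}$ is either empty or equal to the region $C(1)$ of their standard pairs. In particular it is closed and convex.
\end{corollary}
\begin{proof}
The set is contained in $C(1)$. We use the following fact \cite[Prop.~3.24]{Lon08}: if $\Omega$ is cyclic and separating for a von Neumann algebra and for two of its subalgebras, then one subalgebra is contained in the other as soon as this is true of their standard subspaces.

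Suppose that $\Acal_1(a)\subset\Acal_2(b)$, and let $(x,y)\in C(1)$. Choose $\tilde x\in(a+\Wcal)\cap(x+\Wcal)$, and choose $\tilde y$ with $b,y\in\tilde y+\Wcal$. Both $\Acal_1(\tilde x)$ and $\Acal_2(y)$ lie in $\Acal_2(\tilde y)$, and $H_1(\tilde x)\subset H_1(x)\subset H_2(y)$. Hence $\Acal_1(\tilde x)\subset\Acal_2(y)$. Now both $\Acal_2(y)'$ and $\Acal_1(x)'$ lie in $\Acal_1(\tilde x)'$, and $H_2(y)'\subset H_1(x)'$. Hence $\Acal_2(y)'\subset\Acal_1(x)'$.
\end{proof}

\begin{example}
Neither hypothesis of Theorem~\ref{thm:main} can be omitted.

Take $H_1=iH_0$, $H_2=H_0$ and $U_1=U_2=U_0$. The modular operators agree, and so do the generators. But $C(1)$ is empty, since all translates of $H_0$ are separating and they are totally ordered. So one inclusion has to be known at the outset.

Next take $H_1=H_2=U_0(1)H_0$, with $U_1(s)=\Delta_0^{-is/2\pi}$ and $U_2(s)=U_0(2s)$. Both families $H_j(s)$ are decreasing, but the first pair is not covariant. Here $H_1(s)\subset H_2(s)$ means $e^s\geq1+2s$. This holds for $s=0$ and $s=2$, and fails for $s=1$.
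\end{example}

\section{Relative positions in a common standard subspace}\label{sec:common}
We now fix one standard subspace $H\subset\Hil$, and let $\Hil^J$ be the real Hilbert space of vectors fixed by $J$. A non-degenerate half-sided modular inclusion is an outgoing subspace for the modular group, and so has a Lax--Phillips representation \cite{Lon26}. To compare several inclusions we need a representation that does not depend on the inclusion. Define
\[ w(\lambda):=\frac{e^{-\pi\lambda/2}}{\sqrt\pi}\,\Gamma(\tfrac12+i\lambda),\qquad W:=w\big(\tfrac1{2\pi}\ln\Delta\big). \]
As $|\Gamma(\frac12+i\lambda)|^2=\pi/\cosh\pi\lambda$, the operator $W$ is bounded and injective, with $W^*W=2(1+\Delta)^{-1}$.

\begin{theorem}\label{thm:W}
The operator $W$ maps $\Hil^J$ isometrically onto $H$. For every standard pair $(H,U)$ and every $s>0$,
\[ U(s)H=W\,E[0,1/s]\,\Hil^J. \]
\end{theorem}
\begin{proof}
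Write $W=\sqrt2(1+\Delta)^{-1/2}\omega(\ln\Delta)$, where $|\omega|=1$ and $\omega(-\lambda)=\overline{\omega(\lambda)}$. The unitary $\omega(\ln\Delta)$ commutes with $J$. Every $h\in\dom\Delta^{1/2}$ is of the form $\sqrt2(1+\Delta)^{-1/2}\xi$, and then $J\Delta^{1/2}h=\sqrt2(1+\Delta)^{-1/2}J\xi$. So $h\in H$ if and only if $\xi\in\Hil^J$. In that case $2\|\xi\|^2=\|h\|^2+\|\Delta^{1/2}h\|^2=2\|h\|^2$. This proves the first claim, and also the second claim on $\ker P$.

By Theorem~\ref{thm:facts}~c), it remains to treat $(H_0,U_0)$. We use the description of this pair by Fourier transforms of real functions on a half-line (cf.\ \cite{LW11,ANS26}). Let $(R\psi)(x):=x^{-1}\psi(1/x)$, a unitary on $L^2(\R_+)$. We claim that
\begin{equation}\label{eq:fourier}
(W\psi)(p)=\frac{e^{-i\pi/4}}{\sqrt\pi}\int_0^\infty e^{ipx}(R\psi)(x)\,dx.
\end{equation}
Both sides are bounded operators in $\psi$. It therefore suffices to check the total family given by $(R\psi)(x)=e^{-cx}$ with $c>0$, for which the integral equals $(c-ip)^{-1}$.

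The Mellin transform $\psi\mapsto\int_0^\infty\psi(p)p^{-1/2+i\lambda}dp$ turns $\frac1{2\pi}\ln\Delta_0$ into multiplication by $\lambda$. It sends our $\psi$ to $c^{-1/2+i\lambda}\Gamma(\frac12-i\lambda)$. Euler's beta integral gives
\[ \int_0^\infty\frac{p^{-1/2+i\lambda}}{c-ip}\,dp=e^{i\pi/4}e^{-\pi\lambda/2}\,c^{-1/2+i\lambda}\,\Gamma(\tfrac12+i\lambda)\Gamma(\tfrac12-i\lambda). \]
This proves \eqref{eq:fourier}.

Now $R$ maps $E[0,1/s]\Hil^J$ onto the real functions supported in $[s,\infty)$. These are the translates by $s$ of the real functions in $L^2(\R_+)$. Translation by $s$ multiplies the right side of \eqref{eq:fourier} by $e^{isp}$. Hence $WE[0,1/s]\Hil^J=U_0(s)W\Hil^J=U_0(s)H_0$.
\end{proof}

For a half-sided modular inclusion $K_j\subset H$, let $Q_j:=E_j[0,1]$, and let $e_j$ be the real orthogonal projection of $H$ onto $K_j$.

\begin{corollary}\label{cor:position}
Let $(K_j)$ be any non-empty family of half-sided modular inclusions in $H$.
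\begin{enumerate}[a)]
\item On $\Hil^J$ we have $e_jW=WQ_j$ for all $j$. So every real non-commutative polynomial in the $e_j$ has the same norm as the same polynomial in the $Q_j$.
\item The closed span of the $K_j$ is half-sided modular in $H$, with spectral projection $\bigvee_jQ_j$.
\item We have $\bigcap_jK_j=W(\bigwedge_jQ_j)\Hil^J$. This subspace is standard if and only if $\bigcup_{a>0}\bigcap_jE_j[0,a]\Hil$ is dense. It is then half-sided modular, with spectral projection $\bigwedge_jQ_j$.
\item We have $K_1'\cap K_2=W\{\xi\in Q_2\Hil^J\mid Q_1\tanh(\frac12\ln\Delta)\xi=0\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The space $\Hil$ is the complexification of $\Hil^J$. So a), and the formulas for spans and intersections, follow from Theorem~\ref{thm:W}. Spans and intersections are invariant under $\Delta^{-it}$ for $t\geq0$, and the span is standard because it lies between some $K_j$ and $H$. When one of these subspaces is standard, Theorems~\ref{thm:facts}~b) and~\ref{thm:W} identify its spectral projection.

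It remains to decide when $K=\bigcap_jK_j$ is cyclic. Let $Q=\bigwedge_jQ_j$ and $Q_\infty=\bigvee_t\Delta^{it}Q\Delta^{-it}$. By \eqref{eq:scale}, $Q_\infty$ projects onto the closure of the union in c). Suppose that $\langle\psi,K\rangle=\{0\}$, and let $k\in K$. The function $t\mapsto\langle\psi,\Delta^{-it}k\rangle$ extends analytically to $\Strip_{1/2}$ and vanishes for $t\geq0$, so it vanishes identically. Hence $\overline{K+iK}=\overline{WQ\Hil}$ is invariant under the whole modular group. It therefore equals $\overline{WQ_\infty\Hil}=Q_\infty\Hil$.

For d), let $\xi,\eta\in\Hil^J$. Then
\[ \langle W\eta,W\xi\rangle=\langle\eta,\xi\rangle-\langle\eta,\tanh(\tfrac12\ln\Delta)\xi\rangle. \]
The first term is real and the second is purely imaginary. Letting $\eta$ run through $Q_1\Hil^J$ gives the claim.
\end{proof}

In particular, the failure of $K_1\subset K_2$ is measured exactly by
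\begin{equation}\label{eq:eps}
\varepsilon:=\|(1-e_2)e_1\|=\|(1-Q_2)Q_1\|.
\end{equation}
Corollary~\ref{cor:koot} is the case $\varepsilon=0$. For other values we have the following stability theorem.

\begin{theorem}\label{thm:stable}
If $\varepsilon<1$, there is a half-sided modular inclusion $L\subset H$ with $L\subset K_2$ whose real projection satisfies $\|e_L-e_1\|=\varepsilon$. No closed real subspace of $K_2$ is closer to $K_1$.
\end{theorem}
\begin{proof}
For any closed real subspace $L\subset K_2$ we have $\|e_L-e_1\|\geq\|(1-e_2)(e_1-e_L)\|=\varepsilon$.

For the construction we use Arveson's distance formula \cite{Arv75}. It states that the distance from an operator $A$ to the algebra of operators leaving a chain of projections invariant is $\sup_F\|(1-F)AF\|$, where $F$ runs through the chain. The distance is attained, by weak compactness. Apply this on $\Hil\oplus\Hil$ to the chain $E_1[0,a]\oplus E_2[0,a]$, $a>0$, and to $A(\psi_1\oplus\psi_2)=0\oplus\psi_1$. By \eqref{eq:scale} and \eqref{eq:eps} the supremum is $\varepsilon$. Taking the lower left corner, we obtain an operator $Y$ with
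\[ \|Y\|\leq\varepsilon,\qquad(1-E_2[0,a])(1-Y)E_1[0,a]=0\quad\text{for all }a>0. \]
The set of such $Y$ is convex and weakly compact. It is invariant under the commuting maps $Y\mapsto\Delta^{it}Y\Delta^{-it}$ and $Y\mapsto JYJ$. By the Markov--Kakutani theorem we may take $Y$ to commute with $\Delta^{it}$ and $J$, and hence with $W$.

The operator $1-Y$ is invertible, so $L:=(1-Y)K_1$ is standard. Theorem~\ref{thm:W} gives $L=W(1-Y)Q_1\Hil^J\subset K_2$, and clearly $\Delta^{-it}L\subset L$ for $t\geq0$. For $0\neq k\in K_1$ we have $\|k-(1-Y)k\|\leq\varepsilon\|k\|$. So the sine of the angle between the real lines through $k$ and $(1-Y)k$ is at most $\varepsilon$. It follows that
\[ \|e_L-e_1\|=\max\{\|(1-e_L)e_1\|,\|(1-e_1)e_L\|\}\leq\varepsilon.\qedhere \]
\end{proof}

\section{Characterization in terms of operator inequalities}\label{sec:test}
We keep the common subspace $H$. As in \cite{Koo25}, the standard pairs in this section are non-degenerate, and $K_j=U_j(1)H$. Inequalities between positive self-adjoint operators are meant in the sense of quadratic forms.

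Let $f:(0,\infty)\to[0,\infty)$ be non-decreasing. If $K_1\subset K_2$, then $E_2\leq E_1$ on every upper half-line. Since $\|f(P)^{1/2}\psi\|^2=\int_0^\infty\|E(\{f>y\})\psi\|^2dy$, this gives $f(P_2)\leq f(P_1)$.

\begin{definition}
The function $f$ \textbf{detects inclusions} if $f(P_2)\leq f(P_1)$ implies $K_1\subset K_2$, for all $H$ and all non-degenerate standard pairs $(H,U_1)$ and $(H,U_2)$.
\end{definition}

\begin{theorem}\label{thm:test}
The function $f$ fails to detect inclusions if and only if there are $r>1$ and a summable sequence $c_k\geq0$ such that, for all $x>0$,
\begin{equation}\label{eq:test}
f(rx)-f(x)\leq\sum_{k\geq1}c_k\min\big\{f(x)-f(r^{-k}x),\ f(r^{k+1}x)-f(rx)\big\}.
\end{equation}
\end{theorem}
\begin{proof}
Given $r$ and $x$, we abbreviate
\begin{gather*}
d=f(rx)-f(x),\qquad\alpha_k=f(x)-f(r^{-k}x),\\
\beta_k=f(r^{k+1}x)-f(rx),\qquad m_k=\min\{\alpha_k,\beta_k\}.
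\end{gather*}

\emph{Necessity.} Suppose that $f(P_2)\leq f(P_1)$ and $K_1\not\subset K_2$. By Corollary~\ref{cor:koot} there is an $r>1$ with $E_2[r,\infty)E_1(0,1]\neq0$. Put
\[ q(\chi):=\|E_2[r,\infty)\chi\|^2-\|E_1(1,\infty)\chi\|^2=\|E_1(0,1]\chi\|^2-\|E_2(0,r)\chi\|^2. \]
Choose $\psi_1\in E_1(0,1]\Hil$ and $\psi_2\in E_2[r,\infty)\Hil$ with $q(\psi_j)=2$. Choose $\eta>0$ so that $q\geq1$ on the closed balls of radius $\eta$ around $\psi_1$ and $\psi_2$.

The projections $F_n^{(1)}:=E_1(0,r^{n+1}]$ and $F_n^{(2)}:=E_2[r^{-n},\infty)$ tend strongly to $1$. For a sequence $\sigma=(\sigma_k)_{k\geq0}$ in $\{1,2\}$ we define recursively
\[ \xi_0:=\psi_{3-\sigma_0},\qquad v_k:=F_{n_k}^{(\sigma_k)}\xi_k,\qquad\xi_{k+1}:=\xi_k-v_k. \]
At each step only finitely many vectors $\xi_k$ occur as $\sigma$ varies. We can therefore choose $1\leq n_0<n_1<\dots$, independently of $\sigma$, so that $\|\xi_k\|\leq2^{-k}\eta$ for $k\geq1$. Then $\|v_k\|\leq2^{-k}M$ for all $k\geq0$, with $M=\max\{\eta,\|\psi_1\|,\|\psi_2\|\}$. Put
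\[ u_j:=\sum_{k:\,\sigma_k=j}v_k,\qquad\chi:=u_{\sigma_0}=\psi_{3-\sigma_0}-u_{3-\sigma_0}. \]
As $\|u_{3-\sigma_0}\|\leq\eta$, we have $q(\chi)\geq1$.

Now fix $x>0$. Take $\sigma_k=1$ if $\beta_{n_k}\leq\alpha_{n_k}$, and $\sigma_k=2$ otherwise. Using positive parts, define
\[ G_1:=\big(f(xP_1)-f(rx)\big)_+^{1/2},\qquad G_2:=\big(f(x)-f(xP_2)\big)_+^{1/2}. \]
Then $G_j\psi_j=0$ and $\|G_{\sigma_k}v_k\|\leq\sqrt{m_{n_k}}\,\|v_k\|$. The $G_j$ are closed and $m_n\leq f(x)$. So $\chi$ lies in both domains, and
\[ \|G_1\chi\|+\|G_2\chi\|=\|G_1u_1\|+\|G_2u_2\|\leq M\sum_{k\geq0}2^{-k}\sqrt{m_{n_k}}. \]
Conjugation with the modular group gives $f(xP_2)\leq f(xP_1)$. Since $f$ is non-decreasing, we obtain the chain of form inequalities
\[ d\,E_2[r,\infty)-G_2^2\leq f(xP_2)-f(x)\leq f(xP_1)-f(x)\leq d\,E_1(1,\infty)+G_1^2. \]
Evaluating it on $\chi$ and applying the Cauchy--Schwarz inequality yields
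\[ d\leq d\,q(\chi)\leq\|G_1\chi\|^2+\|G_2\chi\|^2\leq2M^2\sum_{k\geq0}2^{-k}m_{n_k}. \]
Neither $M$ nor the $n_k$ depend on $x$, so this is \eqref{eq:test}.

\emph{Sufficiency.} Assume \eqref{eq:test}. We may suppose that $c:=\sum_kc_k>0$. Let $u\in\ell^2(\N_0)$ be a real unit vector with $u_0^2=\frac34$ and $u_k^2=c_k/(4c)$ for $k\geq1$. Let $R\xi:=\xi-2\langle u,\xi\rangle u$ be the associated reflection. For $\lambda\in\{1,r\}$ put
\[ A_\lambda:=\diag(\lambda,r^{-1},r^{-2},\dots),\qquad B_\lambda:=R\,\diag(\lambda,r^2,r^3,\dots)\,R. \]
Given $\xi$, let $\zeta=R\xi$. Set $\gamma=\zeta$ if $\lambda=1$, and $\gamma=\xi$ if $\lambda=r$. Subtracting $f(\lambda x)\|\xi\|^2$ from both forms shows that
\[ \|f(xB_\lambda)^{1/2}\xi\|^2-\|f(xA_\lambda)^{1/2}\xi\|^2=\sum_{k\geq1}\big(\beta_k|\zeta_k|^2+\alpha_k|\xi_k|^2\big)+d\sum_{k\geq1}|\gamma_k|^2. \]
We have $|\zeta_k|^2+|\xi_k|^2\geq\frac12|\zeta_k-\xi_k|^2=2u_k^2|\langle u,\gamma\rangle|^2$. By \eqref{eq:test}, the right side above is therefore at least
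\[ d\Big(\frac{|\langle u,\gamma\rangle|^2}{2c}+\sum_{k\geq1}|\gamma_k|^2\Big)\geq\kappa d\|\gamma\|^2=\kappa d\|\xi\|^2. \]
Here $\kappa\in(0,1)$ depends only on $c$; it exists because $u_0^2=\frac34$. Thus $f(xA_\lambda)+\kappa d\leq f(xB_\lambda)$ for all $x>0$.

Let $\Kil=\ell^2(\N_0)\oplus\ell^2(\N_0)$, and let $\delta$ be the zeroth basis vector of $\ell^2(\N_0)$. Let $O$ be the rotation in the plane of $\delta\oplus0$ and $0\oplus\delta$ which takes $0\oplus\delta$ to $a:=\kappa\delta\oplus\sqrt{1-\kappa^2}\,\delta$. Put
\[ A:=O(A_1\oplus A_r)O^*,\qquad B:=B_1\oplus B_r. \]
On this plane, $f(x(A_1\oplus A_r))$ is $f(x)$ plus $d$ times a rank one projection. The rotation therefore changes it by an operator of norm $\kappa d$. Hence $f(xA)\leq f(xB)$ for all $x>0$. On the other hand, the vectors $a$ and $b:=R\delta\oplus0$ satisfy
\[ Aa=ra,\qquad Bb=b,\qquad\langle a,b\rangle=-\kappa/2\neq0. \]

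Let $H\subset L^2(\R_+)\otimes\Kil$ be the closed real span of $H_0$ tensored with the real vectors of $\Kil$. Take $P_1=P_0\otimes B$ and $P_2=P_0\otimes A$. Both $A$ and $B$ have real orthonormal eigenbases with strictly positive eigenvalues, so these operators generate non-degenerate standard pairs for $H$. Integrating $f(pA)\leq f(pB)$ over $p$ gives $f(P_2)\leq f(P_1)$.

For $\psi\neq0$ supported in $(1/r,1]$, the vector $\psi\otimes b$ lies in the range of $E_1[0,1]$, and $\psi\otimes a$ lies in the range of $E_2(1,\infty)$. They are not orthogonal, so $K_1\not\subset K_2$ by Corollary~\ref{cor:koot}.
\end{proof}

\begin{example}
Put $c=\sum_kc_k$. Condition \eqref{eq:test} implies $f(rx)\leq(1+c)f(x)$. If $f$ is bounded and $h=\sup f-f$, it also implies $h(x)\leq(1+c)h(rx)$. So $f$ detects inclusions whenever $f$ or $h$ violates the corresponding doubling condition. This covers the indicator function of $[1,\infty)$, which is Koot's criterion, and $1-e^{-x}$, which is that of Borchers. It also covers $e^{-1/x}$, and $\exp\big((\ln(1+x))^\nu\big)$ for every $\nu>1$.

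In the other direction, suppose that $f(rx)-f(x)$ and $f(r^2x)-f(rx)$ are comparable uniformly in $x$. Then \eqref{eq:test} holds with the single term $k=1$. Hence $\ln(1+x)$, $x/(1+x)$ and all powers $x^\nu$ with $\nu>0$ fail to detect inclusions. The case $\nu=1$ is \cite[Ex.~4.6]{Koo25}. That example is irreducible, whereas ours have infinite multiplicity; we have not determined which functions detect inclusions among irreducible pairs alone.
\end{example}

\end{document}
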